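\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity of phase transitions by reflection]{The rigidity of double-well phase transitions follows from one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantoulidis showed that slices of $\SS^1 \times M$ which form the limiting nodal set of double-well phase transitions are equally spaced and separate alternating phases. We give a short proof that compares each solution with its own odd reflection.
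\end{abstract}

\maketitle

\section{Introduction}

Let $(N, g_N)$ be a Riemannian manifold and let $W$ be a double-well potential (Definition \ref{defi:W}). A \emph{phase transition} with parameter $\eps > 0$ is a smooth function $u : N \to [-1,1]$ that solves
\begin{equation} \label{eq:ac}
	\eps^2 \Delta u = W'(u),
\end{equation}
the Euler--Lagrange equation of $\int_N \big( \tfrac12 \eps |\nabla u|^2 + \eps^{-1} W(u) \big)$. For closed $N$, phase transitions are tied to minimal hypersurfaces in two ways. Under energy and index bounds they concentrate, as $\eps \to 0$, on a possibly singular minimal hypersurface; see \cite{HT, Guaraco} and the references there. Conversely, a separating minimal hypersurface is a limit of nodal sets of phase transitions if it is nondegenerate (Pacard--Ritor\'e \cite{PR}), or if its Jacobi fields all come from ambient isometries (Caju--Gaspar \cite{CajuGaspar}).

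Mantoulidis \cite[Theorem 1.1]{Mantoulidis} found that the converse can fail without such assumptions. Every finite union of slices of $\SS^1 \times M$ is minimal, but very few of these unions are limits of nodal sets. The purpose of this note is to give a simpler proof of his theorem:

\begin{theo}[Mantoulidis] \label{theo:main}
	Let $N = \SS^1 \times M$ be the Riemannian product of the unit circle and a closed manifold, and let $\Sigma = \{ \theta_1, \ldots, \theta_m \} \times M$ with $\theta_1, \ldots, \theta_m \in \SS^1$ distinct. Assume that $u_i : N \to [-1,1]$ are phase transitions with parameters $\eps_i \searrow 0$ whose nodal sets $\{ u_i = 0 \}$ converge to $\Sigma$ in the Hausdorff sense. Then:
	\begin{enumerate}
		\item[(a)] Up to the choice of sign of each $u_i$, we have $u_i \to \pm 1$ locally uniformly on $N \setminus \Sigma$, and the limit changes sign across every component of $\Sigma$. In particular, $m$ is even.
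		\item[(b)] The rotation of the $\SS^1$ factor by $\tfrac{2\pi}{m}$ preserves $\Sigma$.
	\end{enumerate}
\end{theo}

The choice of sign in (a), implicit in \cite{Mantoulidis}, is needed because the hypotheses do not distinguish $u_i$ from $-u_i$. It is made on each component of $N$. The components can be treated one at a time, so from now on $M$ is connected.

\begin{defi} \label{defi:W}
	A \emph{double-well potential} is a smooth even function $W : \RR \to [0,\infty)$ that vanishes exactly at $\pm 1$, has $W''(\pm 1) > 0$, and for which
	\[ q(y) := W'(y)/y \]
	is nondecreasing on $(0,1]$.
\end{defi}

The only earlier proof that we know of is the original one. It builds one-dimensional model solutions by minimizing the energy, orders them against $u_i$ by a comparison lemma of Guaraco--Marques--Neves \cite[Corollary 7.4]{GMN} applied on nodal domains, and slides them until they touch $u_i$. This is done separately for (a) and (b), first when $m \leq 2$ and then when $m > 2$. The convergence $|u_i| \to 1$ is taken from a decay estimate of Gui (see \cite[Lemma A.1]{Mantoulidis}).

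Here we reflect $u_i$ across a slice that just touches its nodal set. This has several advantages:
\begin{enumerate}
	\item There are no model solutions to construct and no sliding argument.
	\item A single inequality, \eqref{eq:key}, gives both the alternation of signs and the equal spacing, for every $m$. It does not require $\eps_i$ to be small.
	\item The only result quoted without proof is the interior strong maximum principle. The condition $W''(\pm 1) > 0$ is never used.
\end{enumerate}

The ingredients have the following precedents:
\begin{enumerate}
	\item Comparing a solution with its mirror image goes back to Alexandrov \cite{Alexandrov}; see also Gidas--Ni--Nirenberg \cite{GNN}. When $M$ is a point, equal spacing is deduced from odd symmetry about each zero in \cite[Proposition 2.1]{Mantoulidis}, using ODE uniqueness.
	\item The closest argument to ours is that of Chen--Gaspar \cite[Theorem A]{ChenGaspar}. On certain spheres with nonnegative Ricci curvature, they compare a solution with its odd reflection across a fixed equator, and conclude with an extension of Hiesmayr's Frankel property \cite{Hiesmayr}. Our mirror passes through a zero of the solution. This creates a touching point, so the argument is local and needs no curvature assumption.
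	\item Lemma \ref{lemm:comparison} is a form of the classical comparison principle for sublinear equations (cf.\ Brezis--Oswald \cite{BO} and \cite[Corollary 7.4]{GMN}). Its short proof is included. Lemma \ref{lemm:lower} is the standard use of a first eigenfunction as a subsolution (cf.\ \cite{BCN}).
\end{enumerate}

\section{Two results on the cylinder}

In this section $u : \RR \times M \to [-1,1]$ is a phase transition with parameter $\eps > 0$. Since $W'$ is odd, $-u$ is also a phase transition, and so is the odd reflection of $u$ across any slice.

\begin{prop}[Reflection] \label{prop:reflection}
	Let $a \in \RR$ and $\ell > 0$. If $u > 0$ on $(a, a+\ell] \times M$ and on $\{ a - \ell \} \times M$, then $u > 0$ on $\{ a \} \times M$.
\end{prop}

\begin{proof}
	Translate so that $a = 0$, and consider the phase transitions
	\[ v_s(t,x) := -u(2s - t, x). \]
	For small $s > 0$ we have $u > 0$ on $[s,\ell] \times M$ and, as $M$ is compact, on $\{ 2s - \ell \} \times M$. So $v_s < 0$ at both ends of $[s,\ell] \times M$, and Lemma \ref{lemm:comparison} gives $v_s \leq u$ on this slab. Letting $s \searrow 0$, we find that
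	\[ w(t,x) := u(t,x) - v_0(t,x) = u(t,x) + u(-t,x) \]
	is nonnegative on $(0,\ell] \times M$. Being continuous and even in $t$, it is nonnegative on all of $[-\ell,\ell] \times M$. There it satisfies
	\[ \eps^2 \Delta w = W'(u) - W'(v_0) \leq \Big( \max_{[-1,1]} |W''| \Big) w. \]
	By hypothesis $w > 0$ on $\{ \ell \} \times M$, so the strong maximum principle (Lemma \ref{lemm:smp}) gives $w > 0$ on $(-\ell,\ell) \times M$. In particular, $2u(0,\cdot) = w(0,\cdot) > 0$.
\end{proof}

The second result is needed only for the convergence $|u_i| \to 1$.

\begin{lemm} \label{lemm:lower}
	Let $r > 0$ and $\lambda \in (0,1)$, and let $\eps$ be sufficiently small in terms of $r$, $\lambda$ and $W$. If $u$ has no zeros in $[a-r, a+r] \times M$, then $|u| \geq \lambda$ on $\{ a \} \times M$.
\end{lemm}

\begin{proof}
	We have $q(\lambda) < 0$, for otherwise $W' \geq 0$ on $[\lambda,1]$, whereas $W(\lambda) > W(1)$. So we may assume that $-(\tfrac{\pi \eps}{2r})^2 \geq q(\lambda)$. The function $v := \lambda \cos \tfrac{\pi (t-a)}{2r}$ vanishes at both ends of $[a-r,a+r] \times M$, and in between
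	\[ \eps^2 \Delta v = -(\tfrac{\pi \eps}{2r})^2 v \geq q(\lambda) v \geq q(v) v = W'(v). \]
	Since $|u|$ is a positive solution on this slab, Lemma \ref{lemm:comparison} gives $v \leq |u|$. Now set $t = a$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

View the $u_i$ as $2\pi$-periodic phase transitions on $\RR \times M$. List all lifts of the given angles in increasing order as $(\theta_j)_{j \in \ZZ}$, so that $\theta_{j+m} = \theta_j + 2\pi$.

Fix $0 < \delta < \tfrac14 \min_j (\theta_{j+1} - \theta_j)$. For large $i$, the closed set
\[ Z := \{ t \in \RR : u_i \text{ vanishes somewhere on } \{ t \} \times M \} \]
lies in the union of the intervals $(\theta_j - \delta, \theta_j + \delta)$ and meets each of them. Let $a_j$ be the largest point of $Z$ in the $j$-th interval, and put $b_j := \theta_{j+1} - \delta$. Then $u_i$ has a constant sign $\sigma_j \in \{ \pm 1 \}$ on the connected set $(a_j, b_j] \times M$.

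Suppose that $k < j$ and $\sigma_k = \sigma_j$. If $a_j - b_k \leq b_j - a_j$, then Proposition \ref{prop:reflection} applies to $\sigma_j u_i$ with $a = a_j$ and $\ell = a_j - b_k > 0$, and contradicts $a_j \in Z$. So $b_j - a_j < a_j - b_k$. Since $a_j < \theta_j + \delta$, we have shown that
\begin{equation} \label{eq:key}
	\theta_{j+1} - \theta_j < \theta_j - \theta_{k+1} + 4\delta \quad \text{whenever } k < j \text{ and } \sigma_k = \sigma_j.
\end{equation}

For (a), take $k = j-1$. The inequality in \eqref{eq:key} becomes $\theta_{j+1} - \theta_j < 4\delta$, which is false. Hence $\sigma_j = -\sigma_{j-1}$ for all $j$, and $m$ is even because $\sigma_{j+m} = \sigma_j$. After choosing the sign of each $u_i$, we may therefore assume that $(-1)^j u_i > 0$ on the middle slice of $(\theta_j, \theta_{j+1}) \times M$ for all $j$ and all large $i$. Any compact slab in $(\theta_j, \theta_{j+1}) \times M$ is eventually free of zeros, so Lemma \ref{lemm:lower} shows that $u_i \to (-1)^j$ locally uniformly on $(\theta_j, \theta_{j+1}) \times M$.

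For (b), take $k = j-2$, which is allowed because the signs alternate. Then \eqref{eq:key} reads
\[ \theta_{j+1} - \theta_j < \theta_j - \theta_{j-1} + 4\delta. \]
As $\delta$ can be arbitrarily small, the gaps $\theta_{j+1} - \theta_j$ are nonincreasing in $j$. They are also periodic in $j$, so they are all equal, with common value $\tfrac{2\pi}{m}$. \qed

\appendix

\section{Maximum principles}

\begin{lemm}[Strong maximum principle, {\cite[Theorem 3.5]{GT}}] \label{lemm:smp}
	Let $U$ be a connected open subset of a Riemannian manifold, $X$ a smooth vector field on $U$, and $C \geq 0$ a constant. If $w \in C^2(U)$ satisfies $w \geq 0$ and $\Delta w + \langle X, \nabla w \rangle \leq C w$, then either $w > 0$ on $U$ or $w \equiv 0$.
\end{lemm}

\begin{lemm}[Comparison] \label{lemm:comparison}
	Let $\Omega = [a,b] \times M$, and let $u, v \leq 1$ be smooth functions on $\Omega$. Assume that $u$ is positive on $\Omega$ and solves \eqref{eq:ac}, that $\eps^2 \Delta v \geq W'(v)$ wherever $v > 0$, and that $v \leq 0$ on $\partial \Omega$. Then $v \leq u$.
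\end{lemm}

\begin{proof}
	Put $h := v/u$. Wherever $h > 1$ we have $0 < u < v \leq 1$, and so
	\[ u^2 \Delta h + 2u \langle \nabla u, \nabla h \rangle = u \Delta v - v \Delta u \geq \eps^{-2} uv \, \big( q(v) - q(u) \big) \geq 0. \]
	Suppose that $\max h > 1$. Every maximum point is interior, and Lemma \ref{lemm:smp}, applied to $\max h - h$ with $X = 2 \nabla u / u$, shows that $h$ is constant near it. The set of maximum points is thus open and closed, so it is all of $\Omega$. This contradicts $h \leq 0$ on $\partial \Omega$.
\end{proof}

\begin{thebibliography}{GMN19}

\bibitem[Ale62]{Alexandrov}
A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem[BCN97]{BCN}
H.~Berestycki, L.~Caffarelli, and L.~Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. \textbf{50} (1997), 1089--1111.

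\bibitem[BO86]{BO}
H.~Brezis and L.~Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem[CG19]{CajuGaspar}
R.~Caju and P.~Gaspar, \emph{Solutions of the Allen--Cahn equation on closed manifolds in the presence of symmetry}, arXiv:1906.05938.

\bibitem[CG24]{ChenGaspar}
J.~Chen and P.~Gaspar, \emph{Allen--Cahn equation and degenerate minimal hypersurface}, arXiv:2402.18799.

\bibitem[GMN19]{GMN}
M.~A.~M. Guaraco, F.~C. Marques, and A.~Neves, \emph{Multiplicity one and strictly stable Allen--Cahn minimal hypersurfaces}, arXiv:1912.08997.

\bibitem[GNN79]{GNN}
B.~Gidas, W.-M. Ni, and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

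\bibitem[Gua18]{Guaraco}
M.~A.~M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.

\bibitem[Hie20]{Hiesmayr}
F.~Hiesmayr, \emph{Rigidity of low index solutions on $S^3$ via a Frankel theorem for the Allen--Cahn equation}, arXiv:2007.08701.

\bibitem[HT00]{HT}
J.~E. Hutchinson and Y.~Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem[Man22]{Mantoulidis}
C.~Mantoulidis, \emph{Double-well phase transitions are more rigid than minimal hypersurfaces}, arXiv:2208.00582.

\bibitem[PR03]{PR}
F.~Pacard and M.~Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. \textbf{64} (2003), 359--423.

\end{thebibliography}

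\end{document}
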